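\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The sharp minimal length scale for local temperature in quantum chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a piece of a quantum chain must be if its temperature is to exist locally for all chains of a given coupling strength. The nearest neighbor couplings have spectral width at most $W$. The on-site Hamiltonians and local dimensions are arbitrary, and homogeneity is not assumed. We prove that the core of a group of $n$ sites agrees with the canonical state of the isolated group, up to trace distance $\epsilon$, once $n$ exceeds $[1+o(1)]\,e^{W/k_BT}\arcosh(1/\epsilon)$ as $T\to0$. Correlations decay exponentially, on a length of at most $[\frac12+o(1)]\,e^{W/k_BT}$. The classical Ising chain attains both bounds, so the exponent and the prefactor are optimal. The main step is a rigorous quantum version of Landau's domain wall argument. We close with the limits of the result and its consequences for measurements.
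\end{abstract}

\maketitle

\section{Introduction}

A single number, the temperature, fixes the equilibrium properties of a large body. It also fixes those of a macroscopic piece of the body, because the piece feels the remainder only through its surface. For a small piece the surface matters. How large must a piece be before it can be described by its own Hamiltonian and a temperature?

Hartmann, Mahler and Hess made this question quantitative for chains with nearest neighbor interactions \cite{HMH,Hartmann}. They obtained two criteria for a minimal group size $n_{\min}$. The criteria test the diagonal elements of the density matrix in a chosen energy window. They have to be evaluated model by model, and they do not bound the error of a measurement.

Later work compared the reduced states themselves, after discarding a boundary layer \cite{Ferraro}. Temperature in this sense is local on any lattice above a threshold temperature \cite{Kliesch}. For homogeneous chains, the required layer has been expressed through the gap of a transfer matrix \cite{Hernandez}. In general it is governed by the decay of correlations \cite{Bluhm,CMTW}, which Araki proved to be exponential for homogeneous infinite chains \cite{Araki}.

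For general chains, Kimura and Kuwahara bounded correlations at distance $\ell$ by a multiple of $\exp(-\sqrt{\ell/\xi})$, with $\xi=e^{O(\beta)}$ \cite{KK}. Rouz\'e and Stilck Fran\c{c}a obtained a stretched exponential bound that is uniform in the on-site terms \cite{RSF}. Bergamaschi and Chen proved exponential decay for bounded local terms, with constants that depend on temperature and local dimension \cite{BC}. Scandi and Alhambra extended exponential decay to homogeneous chains with exponentially decaying interactions \cite{SA} (see also \cite{CAP}). To our knowledge, none of these works identifies the correct constant in the exponent of the length scale, or its prefactor.

Here we find both. If the spectrum of every coupling lies in an interval of length $W$, the smallest group size that guarantees accuracy $\epsilon\le1/2$ is
\begin{equation}\label{main}
n_{\min}=e^{W/k_BT}\,\arcosh(1/\epsilon)\,\Big[1+O\big((k_BT/W)^{1/5}\big)\Big]\qquad(T\to0).
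\end{equation}
The error term is uniform in $\epsilon$. Along the way we prove exponential decay of correlations at every temperature, with constants that depend on $W/k_BT$ alone.

\section{Motivation: A Domain Wall}

In an Ising chain, a wall between oppositely magnetized domains costs the energy $W$. A stretch of $m$ bonds offers the wall $m$ positions, so its free energy is $W-k_BT\ln m$. Walls therefore become likely when $m\approx e^{W/k_BT}$, and beyond this length the chain forgets what happens at its ends. This is Landau's argument \cite{Landau}.

In a quantum chain, one can still join two states across a bond at a cost of about $W$ or less. The difficulty is the entropy $\ln m$. States with the wall at different positions need not be orthogonal, and a general chain comes with no order parameter that would tell them apart. We shall show that whenever walls are nearly as expensive as they can be, a local order parameter must exist. The position of a wall can then be measured, and the full entropy is recovered.

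\section{What is Local Temperature?}

Let the entire chain be in the canonical state $\rho=e^{-\beta H}/Z$, with $\beta=1/k_BT$. Select a group of $n$ adjoining sites, and let $\gamma$ be the canonical state of the isolated group at the same temperature. One cannot expect $\rho$ and $\gamma$ to agree on the whole group. The outermost sites feel the missing bonds however large $n$ is, as the example in section \ref{ising} shows. As in \cite{Ferraro,Kliesch,Hernandez}, we therefore remove a margin of $\ell$ sites at each end and call the remainder the core $\mathcal C$.

\medskip
\noindent\textbf{Definition:} \emph{Local temperature exists with accuracy $\epsilon$ on the core of a group if the reduced states satisfy $\frac12\|\rho_{\mathcal C}-\gamma_{\mathcal C}\|_1\le\epsilon$.}
\medskip

Every measurement on the core then has the statistics predicted by $\gamma$, up to $\epsilon$. Let $\ell_{\min}$ be the least $\ell$ such that this holds for all chains with coupling width at most $W$, all groups, and all margins of at least $\ell$ sites. The smallest group that has such a core consists of $n_{\min}=2\ell_{\min}+1$ sites.

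\section{General Theory for the Length Scale}

\subsection{The Model}

We consider open chains of any finite length,
\begin{equation}
H=\sum_i H_i+\sum_i I_i ,
\end{equation}
where $H_i$ acts on site $i$ and $I_i$ on sites $i$ and $i+1$. The sites have arbitrary finite dimensions, and the $H_i$ are arbitrary Hermitian operators. After a shift by constants, $0\le I_i\le W$.

From now on energies are measured in units of $k_BT$. We fix a number $g\ge\max(\beta W,g_0)$, where $g_0$ is a sufficiently large absolute constant. Thus $0\le I_i\le g$. We abbreviate
\begin{equation}
\kappa=e^{-g},\qquad \vartheta=g^{-1/4}\ln^3g .
\end{equation}
All constants in $O(\cdot)$ are absolute. A quantity is called \emph{negligible} if it is $O(e^{-cg^2})$ for an absolute $c>0$. It stays negligible when multiplied by a fixed power of $g$ or $1/\kappa$. We write $\rho(A)=\Tr\rho A$, $A(t)=e^{itH}Ae^{-itH}$, and $S(\cdot\|\cdot)$ for the relative entropy.

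Adjoining sites may be merged into a single site, whose on-site term absorbs their mutual couplings. This leaves the class of models unchanged, and we shall use it repeatedly.

\subsection{Locality of a Bond}

We need two known tools. The first is the Lieb--Robinson bound in a form that does not involve the on-site terms \cite{LR}. Let $A$ act on an interval, and let $B$ act on sites at distance at least $x$ on one side of it. Then
\begin{equation}\label{LR1}
\|[A(t),B]\|\le2\|A\|\|B\|\,\frac{(g|t|)^x}{x!}\le2\|A\|\|B\|\,e^{3g|t|-x}.
\end{equation}
To check the constants, let $c_x(t)$ be the supremum of the left side over $\|B\|=1$. In the interaction picture of the sites at distance at least $x$, only one bond acts on $B$, and $\|I_i-g/2\|\le g/2$. This gives $c_x(t)\le g\,|\int_0^{t}c_{x-1}|$, with $c_0\le2\|A\|$.

Let $A_r(t)$ be evolved with the Hamiltonian of the interval enlarged by $r$ sites on each side. Removing the two outer bonds and integrating (\ref{LR1}) gives
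\begin{equation}\label{LR2}
\|A(t)-A_r(t)\|\le\|A\|\min\{2,\,e^{3g|t|-r}\}.
\end{equation}

The second tool is quantum belief propagation \cite{QBP,CMTW}. Write $H^i=H-I_i$ for the chain with bond $i$ cut, and put $H(s)=H^i+sI_i$. Then
\[
\partial_se^{-H(s)}=-\tfrac12\{\Phi_s,e^{-H(s)}\},\qquad \Phi_s=\int f(t)\,e^{itH(s)}I_ie^{-itH(s)}\,dt ,
\]
where $f(t)=\frac2\pi\ln\coth\frac{\pi|t|}2$ is a probability density. Let $\eta$ be the value at $s=1$ of the solution of $\partial_s\eta=-\frac12\Phi_s\eta$ that starts at the identity. Let $\eta_r$ be defined in the same way from at most $r\ge1$ sites on each side of the bond. Then
\begin{equation}\label{QBP}
e^{-H}=\eta\,e^{-H^i}\eta^\dagger,\qquad \kappa\le\eta^\dagger\eta\le1,\qquad\kappa\le\eta_r^\dagger\eta_r\le1,\qquad\|\eta-\eta_r\|\le2g\,e^{-r/3g}.
\end{equation}
The two middle relations follow from $0\le\Phi_s\le g$. For the last, note that both flows are contractions, and use (\ref{LR2}) with $\min\{2,e^y\}\le2e^{y/3g}$ and $\int f(t)e^{|t|}dt\le\pi/(\pi-1)$.

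\subsection{The Free Energy of a Domain Wall}

Take a chain with sites $0,\dots,m$. Give site $0$ one of two arbitrary on-site terms, labeled $u=\pm$, and give site $m$ one of two, labeled $v=\pm$. Denote the Hamiltonians, partition sums and canonical states by $H_{uv}$, $Z_{uv}$ and $\rho_{uv}$.

\begin{proposition}\label{wall}
If $g^6/2\le m\le2g^6$, then
\begin{equation}
Q\equiv\frac{Z_{+-}Z_{-+}}{Z_{++}Z_{--}}\ge\big[(1-O(\vartheta))\,m\kappa\big]^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=2\ln m=O(\ln g)$. We may assume $Q\le e^\lambda\kappa^2$, since otherwise there is nothing to prove.

Cutting bond $i$ gives partition sums $Z^i_{uv}$ and product states $\alpha_{uv}=\alpha^L_u\otimes\alpha^R_v$. We have $\kappa Z^i_{uv}\le Z_{uv}\le Z^i_{uv}$. Since $Z^i_{uv}$ factorizes,
\[
Q=\frac{Z_{+-}}{Z^i_{+-}}\,\frac{Z_{-+}}{Z^i_{-+}}\,\frac{Z^i_{++}}{Z_{++}}\,\frac{Z^i_{--}}{Z_{--}} .
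\]
The first two factors are at least $\kappa$ and the last two at least $1$. Hence
\begin{equation}\label{cuts}
\frac{Z_{+-}}{Z^i_{+-}}\le e^\lambda\kappa,\qquad\frac{Z^i_{uu}}{Z_{uu}}\le e^\lambda,\qquad S(\rho_{uu}\|\alpha_{uu})=\ln\frac{Z^i_{uu}}{Z_{uu}}-\rho_{uu}(I_i)\le\lambda .
\end{equation}
We shall also use the monotonicity of relative entropy under a yes-no measurement $0\le M\le1$. It gives
\begin{equation}\label{DPI}
S(\sigma\|\omega)\ge\sigma(M)\ln\frac1{\omega(M)}-h_2(\sigma(M)),
\end{equation}
where $h_2\le\ln2$ is the binary entropy.

\emph{Step 1: States with a wall.} Let $\sigma_i$ be the product of the marginal of $\rho_{++}$ to the left of bond $i$ and the marginal of $\rho_{--}$ to its right. Define $\sigma_i'$ with the two states exchanged. Apart from $I_i$, every term of the Hamiltonians contributes equally to $\sigma_i(H_{+-})+\sigma'_i(H_{-+})$ and to $\rho_{++}(H_{++})+\rho_{--}(H_{--})$. By subadditivity, the total entropy of $\sigma_i$ and $\sigma_i'$ is at least that of $\rho_{++}$ and $\rho_{--}$. Therefore
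\begin{equation}\label{trial}
S(\sigma_i\|\rho_{+-})+S(\sigma'_i\|\rho_{-+})+\sigma_i(g-I_i)+\sigma'_i(g-I_i)+\rho_{++}(I_i)+\rho_{--}(I_i)\le\ln Q+2g\le\lambda .
\end{equation}
All six terms on the left are nonnegative, so each is at most $\lambda$.

\emph{Step 2: An order parameter.} Put $\Lambda=g^{1/2}$, $s=g^{-3/4}$ and $r=\lceil5\Lambda\rceil$, so that $g^2s^2=\Lambda$. Fix a bond $i$ such that the $r$ sites on each side of it include neither $0$ nor $m$. We construct a projector $\Pi$ on the $r$ sites to its right with
\begin{equation}\label{order}
\rho_{++}(1-\Pi)+\rho_{--}(\Pi)=O(g^{-1/4}\ln^{1/2}g).
\end{equation}

For each choice of $uv$, let $F$ be the average of $e^{itH}e^{-itH^i}$ over a centered Gaussian time $t$ of variance $s^2$. Such filters are familiar from \cite{HK}. Between eigenvectors $|a\rangle$ of $H$ and $|a'\rangle$ of $H^i$,
\[
\langle a|F|a'\rangle=e^{-s^2w^2/2}\langle a|a'\rangle,\qquad w=E_a-E^i_{a'} .
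\]
Here $w$ is the work done in switching on the bond suddenly.

Let $F_r$ be defined in the same way from the $2r$ sites around the bond. It does not depend on $uv$, and $\|F\|,\|F_r\|\le1$. The unitary $e^{itH}e^{-itH^i}$ is generated by $e^{itH^i}I_ie^{-itH^i}$. By (\ref{LR2}), truncation changes this unitary by at most $e^{3g|t|-r}$. Hence
\[
\|F-F_r\|\le2e^{9\Lambda/2-r}\le2e^{-\Lambda/2}.
\]

First consider the ends $+-$, and give the pair $(a,a')$ the probability $\langle a'|\alpha_{+-}|a'\rangle\,|\langle a|a'\rangle|^2$. Summing over the pairs yields Jarzynski's identity \cite{Jarzynski}, $\mathbb E\,e^{-w}=Z_{+-}/Z^i_{+-}$. By (\ref{cuts}), the event $w\le g/2$ has probability at most $e^{\lambda-g/2}$. Since $\alpha_{+-}(F^\dagger F)=\mathbb E\,e^{-s^2w^2}$, we obtain
\begin{equation}\label{small}
\alpha_{+-}(F_r^\dagger F_r)\le e^{-\Lambda/4}+e^{\lambda-g/2}+4e^{-\Lambda/2}\le\theta^2,\qquad\theta\equiv e^{-\Lambda/10}.
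\end{equation}

Next consider the ends $++$, and give $(a,a')$ the probability $\langle a|\rho_{++}|a\rangle\,|\langle a|a'\rangle|^2$. Now $\mathbb E\,w=\rho_{++}(I_i)\ge0$ and $\mathbb E\,e^w=Z^i_{++}/Z_{++}\le e^\lambda$. Jensen's inequality gives $\mathbb E\max(w,0)\le\lambda+1$, and so $\mathbb E|w|\le2(\lambda+1)$. Using $(1-e^{-y^2/2})^2\le|y|$, we find in Hilbert--Schmidt norm
\begin{equation}\label{large}
\|(1-F_r^\dagger)\rho_{++}^{1/2}\|_2\le\delta_0\equiv\sqrt{2s(\lambda+1)}+2e^{-\Lambda/2}.
\end{equation}

Define the positive operator $P=\Tr_L[\alpha^L_+F_r^\dagger F_r]$, where the trace runs over all sites to the left of the bond. Let $\Pi$ project onto the eigenvalues of $P$ above $\theta$, and put $\Pi^\perp=1-\Pi$. Equation (\ref{small}) says $\alpha^R_-(P)\le\theta^2$. Thus
\[
\alpha_{--}(\Pi)\le\theta,\qquad\alpha_{++}(\Pi^\perp F_r^\dagger F_r\Pi^\perp)=\alpha^R_+(\Pi^\perp P\Pi^\perp)\le\theta .
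\]
By (\ref{cuts}) and (\ref{DPI}), both $\rho_{--}(\Pi)$ and $\rho_{++}(\Pi^\perp F_r^\dagger F_r\Pi^\perp)$ are at most $\delta_1\equiv10(\lambda+1)/\Lambda$. Finally, $x=\rho_{++}(\Pi^\perp)$ satisfies
\[
x=\big\langle F_r\Pi^\perp\rho_{++}^{1/2},\rho_{++}^{1/2}\big\rangle+\big\langle\Pi^\perp\rho_{++}^{1/2},(1-F_r^\dagger)\rho_{++}^{1/2}\big\rangle\le\sqrt{\delta_1}+\sqrt x\,\delta_0 .
\]
Hence $x\le2\sqrt{\delta_1}+\delta_0^2$, which proves (\ref{order}).

\emph{Step 3: Locating the wall.} Divide the sites $1,\dots,m-1$ into periods and ignore an incomplete last one. Each period consists of a cell of $L=\lceil g^{3/4}\rceil$ sites followed by a test region of $r$ sites. Call a bond admissible if both of its sites lie in one cell. The number of admissible bonds is
\[
m'=(L-1)\Big\lfloor\frac{m-1}{L+r}\Big\rfloor=m\,[1-O(g^{-1/4})].
\]

For admissible $i$, the state $\sigma_i$ coincides with $\rho_{++}$ on each test region to the left of $i$, and with $\rho_{--}$ on each one to the right. We first find the cell of $i$ by bisection, measuring at most $\lceil\log_2m\rceil$ of the projectors $\Pi$. For the bonds $j$ in the cell so found, we then measure in turn whether $I_j>g/2$, and output the first $j$ with a positive answer. This defines operators $M_j\ge0$ with $\sum_jM_j\le1$.

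For given $i$, the correct answers form a fixed sequence of projectors. In the state $\sigma_i$, each bisection test taken alone fails with a probability bounded by (\ref{order}). Each bond test fails with probability at most $2\lambda/g$, by (\ref{trial}) and Markov's inequality. Here we use that $\sigma_i(I_j)$ equals $\rho_{++}(I_j)$ or $\rho_{--}(I_j)$ for $j\ne i$.

Gao's union bound \cite{Gao} states that, for any projectors $P_1,\dots,P_k$ and any state $\sigma$,
\[
\Tr(P_k\cdots P_1\,\sigma\,P_1\cdots P_k)\ge1-4\sum_j\sigma(1-P_j).
\]
Therefore $\sigma_i(M_i)\ge1-\zeta$, with $\zeta=O(g^{-1/4}\ln^{3/2}g)$.

We now apply (\ref{DPI}) and average over admissible $i$. Since $\sum_i\rho_{+-}(M_i)\le1$, concavity of the logarithm gives
\[
\frac1{m'}\sum_iS(\sigma_i\|\rho_{+-})\ge(1-\zeta)\ln m'-h_2(\zeta)=\ln m-O(\vartheta).
\]
The same holds for $\sigma_i'$ and $\rho_{-+}$, with the bisection answers read in reverse. Inserting both estimates into (\ref{trial}) yields $\ln Q+2g\ge2\ln m-O(\vartheta)$.
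\end{proof}

\subsection{From Boundary Fields to Boundary Observables}

To iterate Proposition \ref{wall}, we need it for operators inserted at the ends, in place of fields acting there. The next lemma is the link. It is a converse of the Golden--Thompson inequality for slowly varying operators, related in spirit to the smooth pinching of \cite{SBT}.

\begin{lemma}\label{GT}
Let $H$ be Hermitian and $K>0$, with $-\delta K\le i[H,K]\le\delta K$. Then
\[
\big|\ln\Tr(e^{-H}K)-\ln\Tr e^{-H+\ln K}\big|\le\delta .
\]
\end{lemma}

\begin{proof}
The operators $K_s=e^{-sH/2}Ke^{-sH/2}$ satisfy the same hypothesis. So $R=K_s^{-1/2}\,i[H,K_s]\,K_s^{-1/2}$ has norm at most $\delta$. Work in an eigenbasis of $K_s$, with eigenvalues $e^{x_a}$, and put $\omega=x_a-x_b$. Then
\[
R_{ab}=-2i\sinh\tfrac\omega2\;H_{ab},\qquad(\partial_s\ln K_s)_{ab}=-\tfrac\omega2\coth\tfrac\omega2\;H_{ab}.
\]
Consequently $(\partial_s\ln K_s+H)_{ab}=i\varphi'(\omega)R_{ab}$, where
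\[
\varphi(\omega)=\frac{\omega/2}{\sinh(\omega/2)}=\frac\pi2\int\sech^2(\pi t)\,e^{i\omega t}dt .
\]
In operator form,
\[
\partial_s\ln K_s+H=-\frac\pi2\int t\,\sech^2(\pi t)\,K_s^{it}RK_s^{-it}dt ,
\]
which has norm at most $\delta\ln2/\pi$. Integration gives $\|\ln K_1-(\ln K-H)\|\le\delta$. Since $\Tr K_1=\Tr(e^{-H}K)$, the claim follows.
\end{proof}

From here on, $b=\lceil g^6\rceil$ and $r_0=\lceil g^3\rceil$.

\begin{proposition}\label{block}
Let $\gamma_B$ be the canonical state of an isolated block of $b$ sites. Let $X_\pm$ act on its first $r_0$ sites and $Y_\pm$ on its last $r_0$ sites, all four with spectra in $[\kappa^6,1]$. There is an absolute constant $C$ such that
\begin{equation}
\frac{\gamma_B(X_+Y_-)\,\gamma_B(X_-Y_+)}{\gamma_B(X_+Y_+)\,\gamma_B(X_-Y_-)}\ge q^2,\qquad q\equiv(1-C\vartheta)\,b\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ be the Hamiltonian of the block. Let $H_L$ and $H_R$ be those of its first and last $r_1=\lceil g^5\rceil$ sites. For $X=X_u$ define
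\[
\bar X=\int p(t)\,e^{itH_L}Xe^{-itH_L}dt,\qquad p(t)=\frac{e^{-|t|/g}}{2g},
\]
and define $\bar Y$ from $Y=Y_v$ and $H_R$ in the same way. Times $|t|>g^3$ have negligible weight. For shorter times, the bounds (\ref{LR1}) and (\ref{LR2}) are negligible at distance $r_1-r_0$.

\emph{The averages vary slowly.} Integration by parts and $|p'|\le p/g$ give $\pm i[H_L,\bar X]\le\bar X/g$. The commutator of $\bar X$ with the bond that leaves the first $r_1$ sites is negligible, and $\bar X\ge\kappa^6$. Thus $\pm i[H,\bar X]\le2\bar X/g$, and likewise for $\bar Y$. The two sides have disjoint supports, so Lemma \ref{GT} applies to $K=\bar X\bar Y$ with $\delta=4/g$:
\begin{equation}\label{fields}
\Tr(e^{-H}\bar X\bar Y)=e^{O(1/g)}\,\Tr e^{-H+\ln\bar X+\ln\bar Y}.
\end{equation}

\emph{Averaging does not change the correlation.} This reflects the classical nature of thermal correlations at large distance, cf.\ \cite{KS}. Put
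\[
\Sigma(t)=\tfrac12\gamma_B(\{X(t),Y\}),\qquad\Delta(t)=\gamma_B([X(t),Y]).
\]
By (\ref{LR2}) and stationarity, $\gamma_B(\bar X\bar Y)$ equals $\int(p*p)(t)\,\Sigma(t)\,dt$ up to a negligible term. In the energy eigenbasis, write $\Delta(t)=\sum_\omega\Delta_\omega e^{i\omega t}$. For $\omega\neq0$, the corresponding coefficient of $\Sigma$ is $-\frac12\coth(\omega/2)\Delta_\omega$. Hence
\[
\Sigma(0)-\int(p*p)\,\Sigma\,dt=-\frac12\sum_{\omega\ne0}\Big[\tanh\frac\omega2+\chi(\omega)\Big]\Delta_\omega,\qquad\chi(\omega)=\frac2{\sinh\omega}-\frac{\coth(\omega/2)}{(1+g^2\omega^2)^2}.
\]
We have $\tanh(\omega/2)=\int\sin(\omega t)/\sinh(\pi t)\,dt$. The poles of $\chi$ at $0$ cancel, so $\chi$ is analytic for $|\mathrm{Im}\,\omega|\le1/2g$. Its modulus has integral $O(g)$ along the edges of this strip. Its Fourier transform is therefore $O(g)\,e^{-|t|/2g}$, and
\[
\Big|\Sigma(0)-\int(p*p)\,\Sigma\,dt\Big|\le\int|\Delta(t)|\,\Big[\frac1{|\sinh\pi t|}+O(g)\,e^{-|t|/2g}\Big]dt .
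\]
For $|t|\le g^3$, the first bound in (\ref{LR1}) with $x\ge b/2$ shows that $|\Delta(t)|/|t|$ is negligible. For $|t|>g^3$, we have $|\Delta|\le2$ and the bracket has a negligible integral. So $\gamma_B(\bar X\bar Y)-\gamma_B(XY)$ is negligible, while $\gamma_B(XY)\ge\kappa^{12}$.

Equation (\ref{fields}) thus also holds with $XY$ on its left side. Merge the first $r_1$ sites into one site, and likewise the last $r_1$. The trace on the right is then the partition sum $Z_{uv}$ of a chain with $m=b-2r_1+1$ bonds and end terms $H_L-\ln\bar X_u$ and $H_R-\ln\bar Y_v$. Proposition \ref{wall} completes the proof.
\end{proof}

\subsection{Loss of Memory along the Chain}

We now trace out one block after another. Transfer operators for this purpose go back to Ruelle and Araki \cite{Ruelle,Araki}, and one built from belief propagation was introduced in \cite{SA}. The passage from a cross ratio to a contraction rate is due to Birkhoff and Hopf \cite{Birkhoff}. Our task is to carry the tails of $\eta$ along without losing that rate. Define
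\begin{equation}\label{xi}
\xi=\tfrac12\,e^{g}\,(1+g^{-1/5}).
\end{equation}

\begin{proposition}\label{memory}
Fix a chain with sites $0,\dots,\ell$, and operators $A$, $X$ on site $0$ with $0\le A\le X$ and $\kappa^2\le X\le1$. Attach to site $\ell$ an arbitrary further site, the environment, with any coupling between $0$ and $g$. Let $\rho$ be the resulting canonical state, and let $Y$ act on the environment, with $\kappa\le Y\le1$. For all environments and all $Y$, the numbers $\rho(AY)/\rho(XY)$ lie in one common interval of length
\begin{equation}
t_\ell=[1+O(b\kappa)]\,e^{-\ell/\xi}.
\end{equation}
\end{proposition}

\begin{proof}
Divide the fixed chain from the left into blocks $B_1,B_2,\dots$ of $b$ sites. Put
\[
\tau=\frac{1-q}{1+q}+\kappa^2,\qquad j_*=\Big\lfloor\frac{(1-1/g)\,\ell}b\Big\rfloor-1 .
\]
We have $1-2b\kappa\le\tau\le\exp[-2b\kappa(1-O(\vartheta))]$ and $\vartheta=o(g^{-1/5})$. Therefore
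\begin{equation}\label{rate}
\tau^{j_*}\le\tau^{-2}e^{-\ell/\xi}=[1+O(b\kappa)]\,e^{-\ell/\xi}.
\end{equation}
The numbers in question lie in $[0,1]$, so we may assume $j_*\ge1$.

\emph{Transfer maps.} For $1\le j\le j_*$, consider the chain formed by $B_j$ and all fixed sites to its right. Let $\eta$ be the operator (\ref{QBP}) for the bond that leaves $B_j$, and define
\[
\mathcal L_j(D)=\Tr_{B_j}[\gamma_{B_j}\,\eta^\dagger D\eta].
\]
This map is positive, does not increase norms, and satisfies $\mathcal L_j(1)\ge\kappa$. It does not depend on the environment.

For Hermitian $D$, let $d_r(D)$ be the norm distance from $D$ to the Hermitian operators on the first $r$ sites of the current chain. We measure the tails of $D$ by the seminorm $\nu(D)=\sup_{r\ge1}e^{r/3g}d_r(D)$. Replacing $\eta$ by $\eta_r$, and then $D$ by its best approximation on $b+r$ sites, shows that
\begin{equation}\label{tails}
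\nu(\mathcal L_jD)\le e^{-b/3g}\,\nu(D)+4g\|D\| .
\end{equation}

Start from $A_0=A$ and $X_0=X$. Obtain $A_j$ and $X_j$ by applying $\mathcal L_j$ to $A_{j-1}$ and $X_{j-1}$ and dividing both by $\|\mathcal L_jX_{j-1}\|$. Then $0\le A_j\le X_j$. We claim that there are numbers $c_j$ and Hermitian operators $E_j$ with
\begin{equation}\label{ind}
A_j=c_jX_j+\tfrac12\tau^jE_j,\qquad\pm E_j\le X_j,\qquad\kappa^2\le X_j\le1,\qquad\nu(X_j),\,\nu(E_j)\le\kappa^{-4}.
\end{equation}
For $j=0$, take $c_0=\frac12$ and $E_0=2A-X$.

\emph{Induction step.} Assume (\ref{ind}) for $j-1$, and drop the indices. Let $X^\circ$ and $E^\circ$ be the best approximations on the first $r_0$ sites, and let $\eta^\circ=\eta_{r_0}$. All three approximation errors are negligible.

For a unit vector $\phi$ of the sites beyond the block, put $Y_\phi=\langle\phi|\eta^{\circ\dagger}\eta^\circ|\phi\rangle$. This operator acts on the last $r_0$ sites of the block, and $\kappa\le Y_\phi\le1$. Up to negligible terms,
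\[
\langle\phi|\mathcal LX|\phi\rangle=\gamma_B(X^\circ Y_\phi),\qquad\langle\phi|\mathcal LE|\phi\rangle=\gamma_B(E^\circ Y_\phi).
\]
We have $\mathcal LX\ge\kappa^3$ and $\kappa\gamma_B(X^\circ)\le\gamma_B(X^\circ Y_\phi)\le\gamma_B(X^\circ)$. The ratio of the smallest to the largest eigenvalue of $\mathcal LX$ is thus at least $\kappa/2\ge\kappa^2$, as required.

The operators $X_\pm=(X^\circ\pm E^\circ+\kappa^5)/3$ have spectra in $[\kappa^6,1]$. Since $X^\circ\ge\kappa^2/2$,
\[
\frac{\langle\phi|\mathcal LE|\phi\rangle}{\langle\phi|\mathcal LX|\phi\rangle}=\tanh\frac{y_\phi}2+O(\kappa^3),\qquad y_\phi=\ln\frac{\gamma_B(X_+Y_\phi)}{\gamma_B(X_-Y_\phi)} .
\]
By Proposition \ref{block}, all $y_\phi$ lie in an interval of length $2\ln(1/q)$. On such an interval, $\tanh(y/2)$ varies by at most $2(1-q)/(1+q)$. So there is a number $c\in[-1,1]$ with
\[
\pm\mathcal L(E-cX)\le\tau\,\mathcal LX .
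\]
We take $E_j=\mathcal L(E-cX)/(\tau\|\mathcal LX\|)$ and $c_j=c_{j-1}+\frac12\tau^{j-1}c$. By (\ref{tails}), both $\nu(\mathcal LX)$ and $\nu(\mathcal L(E-cX))$ are at most $9g$. Since $9g\kappa^{-3}/\tau\le\kappa^{-4}$, this proves (\ref{ind}).

\emph{The environment.} Let $\rho_j$ be the canonical state of all sites beyond $B_j$, including the environment, with $\rho_0=\rho$. Put $R_j=\rho_j(A_jY)/\rho_j(X_jY)$. Define $\mathcal L_j'$ like $\mathcal L_j$, but with the environment attached. The first identity in (\ref{QBP}) gives exactly
\[
R_{j-1}=\frac{\rho_j(\mathcal L_j'(A_{j-1}Y))}{\rho_j(\mathcal L_j'(X_{j-1}Y))} .
\]
The operators $\eta$ in $\mathcal L_j$ and $\mathcal L'_j$ have the same truncation at range $\ell_j=\ell+1-jb$. Hence
\[
\|\mathcal L_j'(DY)-\mathcal L_j(D)Y\|\le8g\,e^{-\ell_j/3g}\|D\|
\]
for every $D$ on the fixed sites. Because $\mathcal L_j(X_{j-1})Y\ge\kappa^4$ and $0\le R_{j-1}\le1$, it follows that
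\[
|R_j-R_{j-1}|\le16g\,\kappa^{-4}e^{-\ell_j/3g}.
\]
We have $\ell_{j_*}\ge b+\ell/g$ and $3g^2\le\xi$. The sum of these errors is therefore a negligible multiple of $e^{-\ell/\xi}$.

Finally, (\ref{ind}) gives $|R_{j_*}-c_{j_*}|\le\frac12\tau^{j_*}$, and $c_{j_*}$ depends neither on the environment nor on $Y$. With (\ref{rate}), the claim follows.
\end{proof}

\subsection{Conditions for Local Temperature}

We can now state the general result.

\begin{theorem}
There is an absolute constant $g_0$ with the following property. Take any chain with coupling width at most $W$, any temperature $T>0$, and any $g\ge\max(\beta W,g_0)$. Let $\xi$ be given by (\ref{xi}).

(a) For every group, the core with margin $\ell$ satisfies
\begin{equation}\label{thmA}
\tfrac12\|\rho_{\mathcal C}-\gamma_{\mathcal C}\|_1\le(1+e^{-g/2})\,\sech(\ell/\xi).
\end{equation}

(b) If $A$ and $B$ are Hermitian and act on opposite sides of a stretch of $\ell$ sites, then
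\begin{equation}\label{thmB}
|\rho(AB)-\rho(A)\rho(B)|\le(1+e^{-g/2})\,\|A\|\|B\|\,e^{-\ell/\xi}.
\end{equation}
\end{theorem}

\begin{proof}
(a) Let $0\le M\le1$ act on the core, and put $\tilde M=\kappa+(1-2\kappa)M$. For a state $\omega$, let
\[
y(\omega)=\ln\frac{\omega(\tilde M)}{\omega(1-\tilde M)} .
\]
Let $\rho'$ be the canonical state with the bond at the right end of the group removed. Merge the core and everything to its left into site $0$, and everything to the right of the group into the environment. Zero coupling is allowed in Proposition \ref{memory}, so it compares $\rho$ with $\rho'$.

We apply it with $Y=1$, $A=x\tilde M$ and $X=x\tilde M+(1-x)(1-\tilde M)$, where $0<x<1$. Then $\omega(A)/\omega(X)=\frac12(1+\tanh\frac z2)$, with $z=y(\omega)+\ln\frac x{1-x}$. Choose $x$ so that the values of $z$ for $\rho$ and $\rho'$ are opposite. This gives
\[
\tanh\tfrac14|y(\rho)-y(\rho')|\le t_\ell .
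\]
The mirrored argument gives the same bound for $\rho'$ and $\gamma$. If $t_\ell<1$, we conclude that $|y(\rho)-y(\gamma)|\le8\artanh t_\ell$, and so
\[
(1-2\kappa)\,|\rho(M)-\gamma(M)|\le\tanh(2\artanh t_\ell)=\frac{2t_\ell}{1+t_\ell^2}\le[1+O(b\kappa)]\,\sech(\ell/\xi).
\]
Maximizing over $M$ gives (\ref{thmA}). If $t_\ell\ge1$, the right side of (\ref{thmA}) is at least $1$.

(b) Let $\|A\|=\|B\|=1$, and put $M=(1+A)/2$ and $Y_\pm=[1\pm(1-2\kappa)B]/2$. Then
\[
\frac{1-2\kappa}4\,[\rho(AB)-\rho(A)\rho(B)]=\rho(Y_+)\rho(Y_-)\Big[\frac{\rho(MY_+)}{\rho(Y_+)}-\frac{\rho(MY_-)}{\rho(Y_-)}\Big].
\]
After merging the sites on each side of the stretch, Proposition \ref{memory} with $X=1$ bounds the modulus of the right side by $t_\ell/4$.
\end{proof}

\section{Ising Chain}\label{ising}

We now show that these bounds cannot be improved at low temperature. Let $g=\beta W$, and take classical spins with energy $g$ for each antiparallel pair of neighbors. Without fields, two spins separated by $\ell$ sites have covariance $\tanh^{\ell+1}(g/2)$. The correlation length is thus
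\[
\frac1{2\artanh\kappa}=\tfrac12e^g\,[1+O(\kappa^2)],
\]
in agreement with (\ref{xi}).

For the local state, take a group of $2\ell+1$ spins with $\ell\ge1$. Give each end spin the energy $g/2$ when it points up. Pin the two spins just outside the group upwards by fields whose strength tends to infinity.

In the isolated group, each end spin has a bias $-\tanh(g/4)$ from its field. With the outer bonds present, this becomes $+\tanh(g/4)$. The states of the end spins therefore stay far apart for arbitrarily large groups, which is why a margin is needed.

Each bond multiplies a bias by $\tanh(g/2)$. The central spin thus receives from each side the bias $\pm t$, with $t=\tanh(g/4)\tanh^\ell(g/2)$. Its magnetization is $\pm2t/(1+t^2)$, and
\begin{equation}\label{lower}
\tfrac12\|\rho_{\mathcal C}-\gamma_{\mathcal C}\|_1=\frac{2t}{1+t^2}=\sech\big(2\ell\artanh\kappa+2\artanh\sqrt\kappa\big).
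\end{equation}

\begin{corollary}
Equation (\ref{main}) holds, uniformly for $0<\epsilon\le1/2$.
\end{corollary}

\begin{proof}
Equations (\ref{lower}) and (\ref{thmA}) give
\[
\frac{\arcosh(1/\epsilon)-2\artanh\sqrt\kappa}{2\artanh\kappa}\le\ell_{\min}\le1+\xi\,\arcosh\frac{1+\sqrt\kappa}\epsilon .
\]
For $\epsilon\le1/2$, the last $\arcosh$ exceeds $\arcosh(1/\epsilon)\ge\arcosh2$ by only $O(\sqrt\kappa)$. Now insert (\ref{xi}) and $n_{\min}=2\ell_{\min}+1$.
\end{proof}

The decay length is also optimal among the homogeneous chains considered in \cite{Hartmann}. In a uniform field $h$, the Ising transfer matrix has diagonal entries $e^{\pm h}$ and off-diagonal entries $\kappa$. Its eigenvalues are
\[
\lambda_\pm=\cosh h\pm\sqrt{\sinh^2h+\kappa^2}.
\]
The free end of an isolated group corresponds to the vector $(e^{h/2},e^{-h/2})$, which is not an eigenvector for $h\ne0$. The central magnetization therefore differs from that of the infinite chain by a nonzero multiple of $(\lambda_-/\lambda_+)^\ell$ at large $\ell$. As $h\to0$, this ratio tends to $\tanh(g/2)$.

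\section{Discussion of the Length Scale}

Firstly, equation (\ref{main}) is the size that suffices for every chain with a given $W$. A particular material may reach local equilibrium on a much shorter scale. The result says that neither noncommuting couplings, nor strong fields, nor disorder, nor large local dimension can make the scale asymptotically longer than in the Ising chain.

Secondly, the theorem holds at all temperatures, but it is sharp only as $T\to0$. We have not computed $g_0$, which the proof makes very large. We have no reason to think that the power $1/5$ in the correction is optimal. The formula should therefore not be used as a numerical estimate at moderate $W/k_BT$.

Thirdly, the analysis of \cite{Hartmann} uses rings with infinitely many groups, and our bounds hold there as well. Fold a ring about the group under study into a chain of pairs of sites. The couplings then have width at most $2W$, and the bond opposite the group becomes part of the last on-site term. By Proposition \ref{memory}, with $2g$ in place of $g$, removing this bond has a vanishing effect on the group as the ring grows. The theorem for open chains then applies with the original $W$.

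Finally, the constants do not depend on the local dimensions. The theorem therefore extends to sites of infinite dimension with $\Tr e^{-\beta H_i}<\infty$ and bounded couplings. One compresses each site to its lowest levels, and the Dyson series in the couplings shows that the canonical states converge in trace norm. Unbounded couplings are not covered. In particular, we make no claim about the $T^{-3}$ estimate of \cite{Hartmann} for the harmonic chain, which also rests on a different criterion.

\section{Consequences for Measurements}

In \cite{Hartmann}, the breakdown of local temperature shows up as a conflict between thermometers based on different local observables. Suppose such thermometers are calibrated on an isolated group and act on its core. Once the margin reaches $\ell_{\min}$, the outcome statistics of all of them agree within $\epsilon$ with their calibration at the global temperature. This holds whatever is attached to the two ends.

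For quantities averaged over a whole group, no margin has to be removed. Let $\bar A=\frac1n\sum_iA_i$, where $A_i$ acts on site $i$ and $\|A_i\|\le1$. Applying (\ref{thmA}) to each site, with its distance to the nearer end as the margin, gives
\[
|\rho(\bar A)-\gamma(\bar A)|=O(\xi/n).
\]
In this sense the product of canonical group states proposed in \cite{HMH} describes the chain with a controlled error.

The bound can also be read backwards. If a chain shows a large correlation length $\xi_{\rm obs}$, in units of the site spacing, then (\ref{thmB}) forces $W\ge k_BT\,[\ln(2\xi_{\rm obs})-o(1)]$. No model of the on-site physics is needed for this conclusion.

\section{Conclusion and Outlook}

We have determined, with its exponent and prefactor, the length beyond which temperature is local in every quantum chain with bounded nearest neighbor couplings. The same argument gives the optimal low temperature bound on the correlation length. Both rest on the fact that an expensive domain wall can be located by measurements, and so carries its full classical entropy.

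It remains open whether the Ising length $1/\ln\coth(\beta W/2)$ bounds the correlation length exactly at every temperature. Our proof gives this only asymptotically. Sharp scales for unbounded couplings, and for chains that carry a heat current, are further natural problems.

\end{document}
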